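\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\RM}{RM}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pf}{Pf}

\title{Computer-Free Bounds on the Covering Radius\\
of $\RM(m-4,m)$ in $\RM(m-3,m)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dougherty, Mauldin, and Tiefenbruck showed by computer that the covering
radius of $\RM(m-4,m)$ in $\RM(m-3,m)$ equals 26 for $m=8$, lies between
28 and 32 for $m=9$, and is at least $2m+10$ for every $m\ge8$.  We give
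short proofs of all three statements that use neither a computer nor a
classification of cubic forms.  The lower bounds come from counting, and
the upper bounds from explicit constructions.  For $m=9$ the argument
raises the lower bound to~30.
\end{abstract}

\section{Introduction}

The Reed--Muller code $\RM(r,m)$ consists of the Boolean functions of
degree at most~$r$ on $\F_2^m$.  We write $\rho_m$ for the covering radius
of $\RM(m-4,m)$ in $\RM(m-3,m)$, that is, for the greatest Hamming distance
from a word of the larger code to the smaller code.

The value $\rho_6=18$ is due to Schatz~\cite{Schatz}, and $\rho_7=20$ to
Wang, Tan, and Prabowo~\cite{WTP}.  McLoughlin~\cite{McL} obtained
$\rho_m\ge2m$, and $\rho_m\ge 2m+2$ when $m$ is odd.  Dougherty, Mauldin,
and Tiefenbruck~\cite{DMT} proved
\[
\rho_8=26,\qquad 28\le\rho_9\le32,\qquad \rho_m\ge2m+10\quad(m\ge8).
\]
Their upper bounds require a search in each class of cubic forms on the
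lists of Hou~\cite{Hou} (32 classes) and Brier and Langevin~\cite{BL}
(349 classes).  Their lower bounds rest on three machine-generated
certificates, with 10022, 6134, and 65059 cases.  Later work has also been
computational.  Gao, Kan, Li, and Wang~\cite{GKLW} found that the full
covering radius of $\RM(3,7)$ is~20, Gillot and Langevin~\cite{GL} that the
full covering radius of $\RM(4,8)$ is~26, and Khoruzhii, Gel\ss, and
Pokutta~\cite{KGP} that $\rho_{10}\le32$.

Here we prove by hand that
\[
\rho_8=26,\qquad 30\le\rho_9\le32,\qquad \rho_m\ge2m+10\quad(m\ge8).
\]
None of the results above is used.  We assume only the duality of
Reed--Muller codes, Parseval's identity, the Chevalley--Warning theorem, and
the linear algebra of alternating forms.

We view a word as a set of points and its coset as an alternating trilinear
form (Section~\ref{sec:prelim}).  After some lemmas on bilinear forms
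(Sections~\ref{sec:initial}--\ref{sec:56}), we treat eight variables
(Section~\ref{sec:78}), nine variables (Section~\ref{sec:9}), and ten or
more (Section~\ref{sec:more}).  The lower bound 26 comes from one form
defined over~$\F_8$.  A set of at most 24 points with this form would have
64 partitions into four nearly equal parts, and a count of pairs shows that
the parts cannot all be so nearly equal.  For the upper bounds we cut a set
into slices and shrink one slice after another, obtaining $26=6+9+11$ and
$32=12+9+11$.  One family of nine-variable forms needs a separate
construction, from four sets of eight points.

The description of cosets by trilinear forms is familiar from quantum
circuit synthesis; see Amy and Mosca~\cite{AM} and Heyfron and
Campbell~\cite{HC}.  Splitting a set along a hyperplane, and overlapping
pieces so that points cancel, are devices used there by Campbell and
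Howard~\cite{CH}.  Other borrowed ideas are credited where they appear.

\section{Preliminaries}
\label{sec:prelim}

Let $V=\F_2^m$, and let $A=V^*$ be the space of linear functions on~$V$.
We identify a Boolean function with its support, so $S+T$ denotes the
symmetric difference of two subsets of~$V$.  Put
$\ip Sp=\sum_{v\in S}p(v)\in\F_2$, and write $S\equiv_jT$ if
$\ip Sp=\ip Tp$ for all polynomials $p$ of degree at most~$j$.  By
duality~\cite[Ch.~13]{MS}, this holds exactly when $S+T\in\RM(m-j-1,m)$.

Thus $S\in\RM(m-3,m)$ means $S\equiv_2\emptyset$.  For such a set,
\[
t(a,b,c)=\ip S{abc}\qquad(a,b,c\in A)
\]
is an alternating trilinear form, because $a^2=a$.  We say that $S$
\emph{represents}~$t$.  Two sets represent the same form exactly when they
lie in the same coset of $\RM(m-4,m)$.  Every alternating trilinear form
occurs, since the sums of the squarefree monomials over a set can be
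prescribed freely.  Let $\wt(t)$ be the least size of a set
representing~$t$.  This number is even, and $\rho_m=\max_t\wt(t)$.

For $a\in A$, let $t_a$ be the bilinear form $t(a,\cdot,\cdot)$ and let
$\rad(a)$ be its radical.  Then $a\in\rad(a)$, and $b\in\rad(a)$ if and
only if $a\in\rad(b)$.  The \emph{rank of~$a$} is the rank of~$t_a$, which
is even.  A subspace $N\subseteq A$ is \emph{singular} if $t(N,N,A)=0$.  A
\emph{singular line} is a singular subspace of dimension~2.

Alternating bilinear forms on $A$ are identified with elements of
$\Lambda^2V$ by $(p\wedge q)(a,b)=a(p)b(q)+a(q)b(p)$.  A form of rank $2k$
is a sum of $k$ forms $p\wedge q$, whose $2k$ vectors are a basis of its
\emph{support}, the annihilator of its radical.  A subspace is
\emph{isotropic} if the form vanishes on it.  For $v\in V$ we put
\[
(\omega\wedge v)(a,b,c)=\omega(a,b)c(v)+\omega(a,c)b(v)+\omega(b,c)a(v).
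\]

The \emph{fibers} of a set over a subspace $N\subseteq A$ are the $|N|$
subsets, possibly empty, on which the functions in $N$ take prescribed
values.  Fix a basis of $N$ and let $p_N$ be its product.  Then
\begin{equation}
\label{eq:ind}
\text{the indicator of each fiber is $p_N$ plus terms of lower degree in $N$.}
\end{equation}
The two fibers over $\{0,a\}$, for $a\ne0$, are called the \emph{sides}
of~$a$.

We use the Chevalley--Warning theorem in this form: a homogeneous
polynomial over $\F_2$ of degree $d>0$ in more than $d$ variables has a
nontrivial zero.

\section{Initial results on null sets}
\label{sec:initial}

Call $T\subseteq V$ \emph{null} if it has even size and its points sum
to~0, that is, if $T\equiv_1\emptyset$.  The \emph{form} of a null set is
the alternating form $\omega_T(a,b)=\ip T{ab}$.  It is additive in~$T$, it
vanishes exactly when $T\equiv_2\emptyset$, and its radical contains every
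linear function that is constant on~$T$.  No null set has size~2.  The null
sets of size~4 are the affine planes, and a plane with directions $p,q$ has
form $p\wedge q$.  Expanding the products shows that translating a null set
$T$ by $v$ keeps it null, preserves $\omega_T$, and
\begin{equation}
\label{eq:trans}
\text{adds $(\omega_T\wedge v)(a,b,c)$ to $\ip T{abc}$.}
\end{equation}

The first lemma is a version of Lempel's factorization
theorem~\cite{Lempel}.

\begin{lemma}
\label{lem:size}
Let $\omega$ be an alternating form on $A$ of rank $2k$.
\begin{enumerate}
\item[(a)] A nonempty null set with form $\omega$ has at least $2k+2$
points.
\item[(b)] If $\omega\ne0$, there is one with exactly $2k+2$ points.  We
call it a \emph{simplex} for~$\omega$.
\item[(c)] If $T$ is not null, there is a null set $K$ with form $\omega$
and $|T+K|\le|T|+2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
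Let $T$ be as in (a).  Restriction to $T$ maps $A$ into the even-weight
vectors of $\F_2^T$.  The dot product has rank $|T|-2$ on these vectors, and
$\omega$ is its pullback.  This proves (a).

For (c), write $\omega$ as a sum of $k$ forms $p\wedge q$ and add the
corresponding planes to $T$ one at a time.  The current set is never null,
hence never empty, so each plane can be translated to meet it.  The size
then grows by at most~2.  For (b), start with the first plane and add the
others in the same way; the current set is nonempty because its form is
nonzero.
\end{proof}

\begin{lemma}
\label{lem:sides}
Let $S$ represent $t$.  Both sides of any $a\ne0$ are null and have
form~$t_a$.  The four fibers over a singular line $X$ are null, and the
union of any two of them is a side of an element of~$X$.
\end{lemma}

\begin{proof}
If $\deg q\le2$, then $\ip S{(1+a)q}=\ip S{aq}$.  This sum is 0 for affine
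$q$ and is $t_a(b,c)$ for $q=bc$.  If $a,b$ is a basis of~$X$, then by
\eqref{eq:ind} an affine function $\ell$ has sum $\ip S{ab\ell}=0$ on each
fiber.  Finally, any two points of $\F_2^2$ form an affine hyperplane.
\end{proof}

The next lemma lets us rebuild three of four fibers and collect the error
in the fourth.

\begin{lemma}
\label{lem:replace}
Write $V=\F_2^2\times H$, and for $S\subseteq V$ put
$S_x=\{y\in H:(x,y)\in S\}$.  Let $K\subseteq H$ be null, and suppose that
$R_x\subseteq H$ satisfies $R_x\equiv_2S_x+K$ for each of the three
$x\ne0$.  If
\[
R_0\equiv_3S_0+\sum_{x\ne0}(S_x+R_x)
\]
in $H$, then $R=\bigcup_x\{x\}\times R_x$ satisfies $R\equiv_3S$.
\end{lemma}

\begin{proof}
Polynomials in $y$ alone have the right sums by the choice of~$R_0$.  The
sum of $x_iq(y)$, with $\deg q\le2$, involves two nonzero values of~$x$, so
$K$ cancels.  The sum of $x_1x_2\ell(y)$, with $\ell$ affine, is unchanged
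because $K$ is null.
\end{proof}

\section{The 5- and 6-variable cases}
\label{sec:56}

The following fact is contained in the work of Berlekamp and
Welch~\cite{BW}.  We include a proof.

\begin{lemma}
\label{lem:eleven}
Every subset $T$ of $\F_2^5$ of odd size satisfies $T\equiv_3R$ for some
$R$ with $|R|\le11$.
\end{lemma}

\begin{proof}
Otherwise the indicator $f$ of $T$ has distance at least 13 from
$\RM(1,5)$.  The sums $W(a)=\sum_v(-1)^{f(v)+a(v)}$ are congruent to 2
modulo~4, so $|W(a)|\in\{2,6\}$.  Since $\sum_aW(a)^2=1024$, the set $D$ on
which $|W(a)|=2$ has four elements.  For $s\ne0$,
\[
\sum_v(-1)^{f(v)+f(v+s)}=\frac1{32}\sum_aW(a)^2(-1)^{a(s)}
=-\sum_{a\in D}(-1)^{a(s)}.
\]
The left side is congruent to 4 modulo~8, because $f$ is nonconstant on an
odd number of the pairs $\{v,v+s\}$.  So the four members of $D$ agree at
every~$s$, which is absurd.
\end{proof}

\begin{lemma}
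\label{lem:three}
Let $\dim E=5$ and $\omega_1,\omega_2,\omega_3\in\Lambda^2E$.  There is an
$\eta\in\Lambda^2E$ such that the forms $\beta_i=\omega_i+\eta$ satisfy
\[
\rank\beta_1+\rank\beta_2+\rank\beta_3\le6,\qquad
\beta_1+\beta_2+\beta_3\ne0.
\]
\end{lemma}

\begin{proof}
If two of the forms are equal, we can shift the triple to $(\omega,0,0)$.
This works if $\omega\ne0$; if $\omega=0$, shift by any form of rank~2.
So we may assume that $\omega_3=0$ and that $\omega_1,\omega_2$ are
distinct and nonzero.  Then $\eta=0$ works unless both have rank~4.

In that case their supports $E_1,E_2$ meet in a space $I$ of dimension at
least~3.  For $p,q\in E_i$, the Pfaffian of $\omega_i+p\wedge q$ on $E_i$
is $1+B_i(p,q)$, where
$B_i(p,q)=\omega_i\wedge p\wedge q\in\Lambda^4E_i\cong\F_2$.  The form
$B_i$ is nondegenerate on $E_i$, so it is nonzero on~$I$, and the radical
of $B_i|_I$ has codimension at least~2 in~$I$.  Choose $p\in I$ outside
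both radicals.  The two linear functions $B_i(p,\cdot)$ are nonzero on~$I$,
so both equal 1 at some $q\in I$.  With $\eta=p\wedge q$, each $\beta_i$
has rank at most~2.  The sum $\beta_1+\beta_2+\beta_3=\beta_1+\omega_2$ is
nonzero because $\omega_2$ has rank~4.
\end{proof}

In six variables we need one particular kind of pair of forms.  Part (a)
below is a standard piece of the theory of such pairs~\cite{Scharlau}.  For
a 3-dimensional space $L$ of linear functions, say that a set $T$ is
\emph{odd on~$L$} if $\ip T{p_L}=1$.

\begin{lemma}
\label{lem:axes}
Let $\omega_1,\omega_2$ be alternating forms on a 6-dimensional space $Y$
such that $\omega_1$, $\omega_2$, and $\omega_1+\omega_2$ are
nondegenerate.
\begin{enumerate}
\item[(a)] Exactly nine 3-dimensional subspaces are isotropic for both
forms, and they partition the nonzero vectors of~$Y$.  We call them the
\emph{axes}.
\item[(b)] If $\omega$ is one of the three forms, then every simplex in
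$Y^*$ for $\omega$ is odd on exactly two axes, and every pair of axes
arises in this way.
\item[(c)] Every alternating trilinear form $\delta$ on $Y$ is nonzero on
an even number of axes.  If it vanishes on all nine, then
$\delta=\omega_1\wedge v_1+\omega_2\wedge v_2$ for some $v_1,v_2\in Y^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Define $J$ by $\omega_2(y,y')=\omega_1(Jy,y')$; it is self-adjoint
for~$\omega_1$.  Its characteristic polynomial is $P^2$, where
$P(x)=\Pf(x\omega_1+\omega_2)$.  The cubic $P$ has no root in~$\F_2$, so it
is irreducible.  We have $\omega_1(y,J^ky)=0$ for all~$k$, since this equals
$\omega_1(J^iy,J^iy)$ if $k=2i$ and $\omega_2(J^iy,J^iy)$ if $k=2i+1$.
Hence the span of $y,Jy,J^2y,\dots$ is isotropic for both forms, and so has
dimension at most~3.  Therefore $P(J)=0$, the space $Y$ is a plane over
$\F_2[J]\cong\F_8$, and its nine $\F_8$-lines are isotropic.  Conversely, if
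a 3-dimensional $L$ is isotropic for both forms, then
$JL\subseteq L^\perp=L$, so $L$ is an $\F_8$-line.

(b) Let $T$ be such a simplex, so $|T|=8$, and let $L$ be an axis.  Since
$T$ is null and $L$ is isotropic, \eqref{eq:ind} shows that all eight
fibers of $T$ over $L$ have the parity $\ip T{p_L}$.  If they are odd, they
are single points.  If they are even, at most four are nonempty.  No nonzero
member of $L$ is constant on~$T$, so exactly four are nonempty, and each is
a pair.  Now a nonzero element of $Y^*$ vanishes on exactly one axis.  So
each of the 28 pairs of points of $T$ lies in a common fiber for exactly one
axis, and the fibers are even for exactly $28/4=7$ axes.

For an $\F_8$-basis $e,f$ of $Y$, self-adjointness and isotropy give
\[
\omega(\alpha e+\beta f,\alpha'e+\beta'f)
=\omega(e,(\alpha\beta'+\alpha'\beta)f).
\]
Thus $SL(2,8)$ preserves~$\omega$.  This group is 2-transitive on the axes,
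so every pair arises.

(c) The function $y\mapsto\delta(y,Jy,J^2y)$ has degree at most~3 in six
variables, so it has even weight.  Its weight is 7 times the number of axes
on which $\delta$ is nonzero.  We therefore have a linear map from the
20-dimensional space of forms $\delta$ to the 8-dimensional space of even
sets of axes.  It is onto: the nonzero form on $Y/L$ gives all axes
but~$L$, and sums of two such sets give all pairs.  So its kernel has
dimension~12.

The kernel contains every $\omega_1\wedge v_1+\omega_2\wedge v_2$, and it
remains to see that such a sum vanishes only when $v_1=v_2=0$.  Note that
$\omega\wedge v=0$ with $v\ne0$ makes $\ker v$ isotropic, so that
$\rank\omega\le2$.  If the sum vanishes and $v_1=0$, this gives $v_2=0$.  If
$v_1\ne0$, restrict to $\ker v_1$, where $\omega_2$ has rank~4, to get
$v_2\in\{0,v_1\}$.  Then $\omega_1\wedge v_1=0$ or
$(\omega_1+\omega_2)\wedge v_1=0$, and both are impossible.
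\end{proof}

\section{Polynomials in 7 or 8 variables}
\label{sec:78}

We begin with the upper bound.  The following proposition is an easy
special case of the theorem of~\cite{GKLW}, and it is the only case we need.

\begin{proposition}
\label{prop:twenty}
Let $T\subseteq\F_2^7$ have even size, and suppose that there are linear
functions $b,c$ with $\ip Tb=\ip Tc=0$ and $\ip T{bc}=1$.  Then
$T\equiv_3R$ for some $R$ with $|R|\le20$.  In particular, this holds if
$T$ is null with nonzero form.
\end{proposition}

\begin{proof}
The functions $b,c$ are independent.  Use them as the coordinates $x$ in
Lemma~\ref{lem:replace}, so that $\dim H=5$.  By hypothesis all four sets
$T_x$ have odd size.  For $x\ne0$, let $\sigma_x$ be the sum of the points
of $T_x$, and let $\omega_x$ be the form of the null set
$T_x+\{\sigma_x\}$.  Apply Lemma~\ref{lem:three} to these three forms to get
$\eta$ and $\beta_x$, and let $K$ be null with form~$\eta$.

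By Lemma~\ref{lem:size}(c), we can add to $\{\sigma_x\}$ a null set with
form $\beta_x$ and obtain a set $R_x$ of at most $1+\rank\beta_x$ points.
Then $R_x\equiv_2T_x+K$, and these three sets have at most 9 points in all.
The set that Lemma~\ref{lem:replace} prescribes for $R_0$ has odd size, so
Lemma~\ref{lem:eleven} lets us take $|R_0|\le11$.
\end{proof}

The next lemma says that in dimension~8 the singular lines cannot form a
spread.  For this question over general fields, see~\cite{CGP,DS2}.

\begin{lemma}
\label{lem:rankfour}
If $m=8$, then for every $t$ some $a\ne0$ has rank at most~4.
\end{lemma}

\begin{proof}
Suppose that every $a\ne0$ has rank~6.  Then $\rad(a)$ is the unique
singular line through~$a$.  Let $X$ be one of these lines and $Y$ a
complement.  The three forms $t_a$, for nonzero $a\in X$, are nondegenerate
on~$Y$.  By Lemma~\ref{lem:axes}(c), $t$ vanishes on some axis~$L$.  Hence
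$t$ vanishes on the 5-dimensional space $W=X\oplus L$.

For nonzero $z\in W$, the map $z'\mapsto t(z,z',\cdot)$ sends $W$ to the
3-dimensional space $(A/W)^*$.  Its kernel has dimension at least~2, so
$\rad(z)\subseteq W$.  The 31 nonzero vectors of $W$ are thus partitioned
into triples, which is impossible.
\end{proof}

\begin{theorem}
\label{thm:up8}
We have $\rho_8\le26$.
\end{theorem}

\begin{proof}
Let $S$ represent $t$, and take $a$ as in Lemma~\ref{lem:rankfour}.  Write
$V=\F_2\times H$ with $a$ as the first coordinate.  The sides
$S_0,S_1\subseteq H$ are null with a common form $\omega$ of rank at
most~4.  Let $R_1\subseteq H$ be a simplex for $\omega$, or the empty set if
$\omega=0$.  Then $|R_1|\le6$.  The set with sides $R_0=S_0+S_1+R_1$ and
$R_1$ also represents~$t$, and $R_0$ is null with form~$\omega$.

If $\omega\ne0$, Proposition~\ref{prop:twenty} replaces $R_0$ by at most 20
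points, and $\wt(t)\le26$.  If $\omega=0$, apply the proposition to $R_0+P$
for any plane $P$ and then add $P$ back, to get $\wt(t)\le24$.
\end{proof}

For the lower bounds we use the alternating $\F_2$-trilinear form
\[
\Delta(a,b,c)=\Tr\det(a,b,c)\qquad(a,b,c\in\F_8^3),
\]
where $\Tr$ is the trace from $\F_8$ to~$\F_2$.  Let $\nu$ be the nonzero
alternating trilinear form on the 3-dimensional $\F_2$-space~$\F_8$.

\begin{theorem}
\label{thm:low8}
Let $A=\{(x,u,z)\in\F_8^3:\Tr x=0\}$, a space of dimension~8, and let $t$
be the sum of $\Delta$ and the form $\nu$ applied to the $u$-coordinates.
Then $\wt(t)\ge26$.
\end{theorem}

\begin{proof}
Let $Y=\{x=0\}$ and $Z=\{x=u=0\}$.  On $Y$ the form $\Delta$ vanishes, so
$t$ is nonzero on every complement of $Z$ in~$Y$.  If $a=(x,u,z)\notin Y$,
then on $Y$ we have
\[
t_a\bigl((0,u_1,z_1),(0,u_2,z_2)\bigr)
=\Tr\bigl(x(u_1z_2+u_2z_1)\bigr)+\nu(u,u_1,u_2).
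\]
For this form $Z$ is isotropic and is paired perfectly with $Y/Z$, so the
form is nondegenerate on~$Y$.  Hence $a$ has rank~6, and $\rad(a)$ is a
singular line complementary to~$Y$.  The 192 vectors outside $Y$ are
therefore partitioned into 64 such lines.

Suppose that $S$ represents $t$ and has $n\le24$ points.  Let $X$ be one of
the 64 lines.  By Lemma~\ref{lem:sides}, the four fibers of $S$ over $X$ are
null, and the union of any two has a form of rank~6.

\smallskip
\emph{No fiber is empty.}  If one were, each of the other three would be a
side, and so would have exactly 8 points by Lemma~\ref{lem:size}(a).
Projected to $Y^*$, they would be simplices for the three forms $t_a|_Y$
with $0\ne a\in X$.  The space $Z$ is an axis for these forms, and the other
eight axes are complements of $Z$ in~$Y$.  So $S$ is odd on eight axes.  But
by Lemma~\ref{lem:axes}(b), each of the three simplices is odd on only two.

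\smallskip
\emph{Few pairs share a fiber.}  Each fiber now has even size at least~4.
Two fibers cannot both have size~4, since the form of a union of two planes
has rank at most~4.  So the sizes are
\[
(4,6,6,6)\ \text{ with } n=22,\qquad
(6,6,6,6)\ \text{ or }\ (4,6,6,8)\ \text{ with } n=24.
\]
The number of pairs of points lying in a common fiber is thus 51 if $n=22$,
and at most 64 if $n=24$.

\smallskip
\emph{Many pairs share a fiber.}  Consider a pair of points of $S$ with
difference $d\in V$.  If $d$ does not vanish on~$Y$, it vanishes on half of
each coset of~$Y$, and so on 96 of the 192 vectors outside~$Y$.  On each of
the 64 lines it vanishes at one nonzero vector or at all three.  So it
vanishes identically on exactly $(96-64)/2=16$ lines.  That is, the pair
shares a fiber for a quarter of the lines.

There remain three nonzero vectors $d$ that vanish on~$Y$.  For such a $d$,
choose $a\notin Y$ with $a(d)=0$, and delete from $S$ all pairs with
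difference~$d$.  What remains projects injectively to $V/\langle d\rangle$
and represents the restriction of $t$ to $Y+\langle a\rangle$, in which $a$
still has rank~6.  Both sides of $a$ therefore retain at least 8 points, so
at most $(n-16)/2$ pairs were deleted.

Hence the number of pairs in a common fiber, averaged over the 64 lines, is
at least
\[
\frac14\left(\binom n2-\frac{3(n-16)}2\right).
\]
This is $55.5$ for $n=22$ and $66$ for $n=24$, a contradiction in both
cases.
\end{proof}

Theorems \ref{thm:up8} and~\ref{thm:low8} together give $\rho_8=26$.

\begin{remark}
According to the table in~\cite{DMT}, only one class in eight variables has
minimum weight~26.  So the form of Theorem~\ref{thm:low8} describes the
class called $f_{27}^c$ there.
\end{remark}

\section{Polynomials in 9 variables}
\label{sec:9}

\begin{theorem}
\label{thm:up9}
We have $\rho_9\le32$.
\end{theorem}

\begin{proof}
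Let $t\ne0$.  We first show that some $a\ne0$ has rank at most~6, by the
argument of Draisma and Shaw~\cite{DS}.  Regard the coordinates $a_i$ of $a$
as indeterminates.  The vector $(P_i)$ of principal $8\times8$ Pfaffians of
$t_a$ lies in the kernel of $t_a$, as does~$a$.  Either all $P_i$ are zero
or this kernel has dimension~1.  So $a_iP_j=a_jP_i$, and hence $P_i=a_iC$
for a single cubic form~$C$.  By Chevalley--Warning, $C$ has a nontrivial
zero, and at that point the rank is at most~6.

Now choose $a\ne0$ of least rank and put $N=\rad(a)$, so that
$\dim N\ge3$.

\medskip
\emph{Case 1: $N$ is not singular.}  Choose $b,c\in N$ such that
$w=t(b,c,\cdot)\in V$ is nonzero.  Then $a,b,c$ are independent and all
vanish at~$w$.  Extend them to a system of coordinates, and write
$V=\F_2^2\times H$ with $x=(b,c)$.  Let $E$ be the hyperplane $a=0$ of~$H$,
and write $E=\langle w\rangle\oplus E'$, so that $\dim E'=5$.

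Let $S$ represent~$t$.  By \eqref{eq:ind}, each $S_x$ has even size and
sum~$w$.  Let $\omega_x$ be the form of the null set $S_x+\{0,w\}$.  The
forms $\omega_{10}+\omega_{11}$ and $\omega_{01}+\omega_{11}$ are the
restrictions of $t_b$ and $t_c$ to the coordinates of~$H$.  They have $a$ in
their radicals, so they lie in $\Lambda^2E$.  For each $x\ne0$ we can
therefore write
\[
\omega_x+\omega_{11}=w\wedge z_x+\omega'_x,
\qquad z_x\in E',\quad\omega'_x\in\Lambda^2E'.
\]
Apply Lemma~\ref{lem:three} to the $\omega'_x$ to get $\eta$ and $\beta_x$,
and let $K$ be null with form $\omega_{11}+\eta$.  By
Lemma~\ref{lem:size}(c), we can add to $\{z_x,z_x+w\}$ a null set with form
$\beta_x$ and obtain a set $R_x$ of at most $2+\rank\beta_x$ points.  Both
$R_x+\{0,w\}$ and $S_x+K+\{0,w\}$ are null with form
$w\wedge z_x+\beta_x$, so $R_x\equiv_2S_x+K$.  The three sets $R_x$ have at
most 12 points in all.

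Let $T=S_0+\sum_{x\ne0}(S_x+R_x)$.  Since $S\equiv_2\emptyset$, we have
$T\equiv_2\sum_{x\ne0}R_x$, so $T$ has even size and sum~$w$.  The form
$\beta=\sum_x\beta_x\in\Lambda^2E'$ is nonzero and $w\notin E'$.  So there
are linear functions $b',c'$ on $H$ that vanish at $w$ and satisfy
$\beta(b',c')=1$.  Then $\ip T{b'}=\ip T{c'}=0$.  Also $\ip T{b'c'}=1$,
because the pairs $\{z_x,z_x+w\}$ contribute nothing to this sum.  By
Proposition~\ref{prop:twenty} and Lemma~\ref{lem:replace},
$\wt(t)\le12+20=32$.

\medskip
\emph{Case 2: $N$ is singular.}  Let $k=\dim N$, which is less than 9
because $t\ne0$, and let $Y$ be a complement of~$N$.  Each nonzero $b\in N$
has $\rad(b)\supseteq N$, and equality holds by the choice of~$a$.  So
$\Pf(t_b|_Y)$ is a homogeneous polynomial of degree $(9-k)/2$ in the $k$
coordinates of $b$ with no nontrivial zero.  Chevalley--Warning gives
$k\le(9-k)/2$, so $k=3$.

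Let $b_1,b_2,b_3$ be a basis of $N$ with dual basis $e_1,e_2,e_3$, and put
$e_0=0$.  Set $\omega_i=t_{b_i}|_Y$ for $i=1,2,3$, and
$\omega_0=\omega_1+\omega_2+\omega_3$.  These four forms are nondegenerate,
and so is $\omega_1+\omega_2$.  For any simplices $T_i\subseteq Y^*$ for the
$\omega_i$, the set
\[
R=\bigcup_{i=0}^3\{e_i\}\times T_i\subseteq N^*\times Y^*=V
\]
has 32 points.  Since the $T_i$ are null and the $\omega_i$ sum to zero,
$R\equiv_2\emptyset$.  The form that $R$ represents agrees with $t$ whenever
an argument lies in~$N$.  So it differs from $t$ by an alternating trilinear
form $\delta$ on~$Y$, and we must choose the $T_i$ so that $\delta=0$.

Consider the nine axes of $\omega_1,\omega_2$.  Write $t(L)$ and $\delta(L)$
for the values of these forms on a basis of an axis~$L$, and put
\[
h(L)=t(L)+\ip{T_0}{p_L}+\ip{T_3}{p_L}
=\delta(L)+\ip{T_1}{p_L}+\ip{T_2}{p_L}.
\]
By Lemma~\ref{lem:axes}(b) and (c), $h(L)=1$ for an even number of axes.  We
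claim that $T_0$ and $T_3$ can be chosen to make this number at most~4.

Let $T$ be a uniformly random simplex for a nondegenerate form $\omega$
on~$Y$, and let $L$ be a 3-dimensional subspace.  If $L$ is not isotropic,
then $T$ is odd on $L$ with probability $1/2$, by \eqref{eq:trans}.  If $L$
is isotropic, the probability is $2/9$.  Indeed, all such pairs $(\omega,L)$
are equivalent under $GL(Y)$, and nine of these probabilities sum to~2 by
Lemma~\ref{lem:axes}(b).  Now choose $T_0$ and $T_3$ independently at random.
For each axis, $\ip{T_0}{p_L}+\ip{T_3}{p_L}$ equals 1 with probability
$1/2$ or $2\cdot\frac29\cdot\frac79=\frac{28}{81}$.  So $h(L)=1$ with
probability at most $53/81$, whatever $t(L)$ is.  The expected number of
such axes is at most $53/9<6$, and the claim follows.

Fix such $T_0$ and $T_3$.  The support of $h$ is then a sum of two pairs of
axes, possibly overlapping or equal.  By Lemma~\ref{lem:axes}(b), we can
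choose $T_1$ and $T_2$ to be odd on exactly these pairs.  Now $\delta$
vanishes on every axis, so $\delta=\omega_1\wedge v_1+\omega_2\wedge v_2$ by
Lemma~\ref{lem:axes}(c).  By \eqref{eq:trans}, translating $T_1$ by $v_1$
and $T_2$ by $v_2$ makes $\delta=0$.
\end{proof}

\begin{theorem}
\label{thm:low9}
The form $\Delta$ on $A=\F_8^3$ has $\wt(\Delta)\ge30$.
\end{theorem}

\begin{proof}
Every $a\ne0$ has $\rad(a)=\F_8a$.  So $a$ has rank~6, and $\F_8a$ is
singular.  Suppose that $S$ represents $\Delta$ and has $n\le28$ points.

Some side has at most 10 points.  For otherwise $n\ge24$ and the sizes of
the two sides of each $a\ne0$ differ by at most~4.  Parseval's identity
would then give
\[
512n-n^2=\sum_{a\ne0}\Bigl(\sum_{v\in S}(-1)^{a(v)}\Bigr)^2\le511\cdot16,
\]
which is false for $24\le n\le28$.  Fix an $a$ with such a small side, put
$N=\F_8a$, and let $S_x$, for $x\in N^*\cong\F_2^3$, be the fibers over~$N$.
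The four fibers over any affine plane of $N^*$ make up a side, whose form
has rank~6.  Since $N$ is singular, \eqref{eq:ind} gives
$\ip{S_x}\ell=\ip S{p_N\ell}$ for every affine~$\ell$, and this is 0 for
$\ell=1$.  So the fibers have even size and a common sum $\sigma\in V$.

Suppose that $\sigma\ne0$, and choose $v_x\in S_x$.  The set
$S_x+\{v_x,v_x+\sigma\}$ is null and has at most $|S_x|$ points, so its form
has rank at most $|S_x|-2$.  The four pairs $\{v_x,v_x+\sigma\}$ belonging
to a side sum to a null set with form $\sigma\wedge\sum v_x$, of rank at
most~2.  So a side of size $s$ satisfies $6\le(s-8)+2$.  This fails for the
small side.

Hence $\sigma=0$ and all fibers are null.  By Lemma~\ref{lem:size}(a),
\begin{equation}
\label{eq:j}
\text{a side with $j$ nonempty fibers has $j\ge1$ and at least $6+2j$ points.}
\end{equation}
The small side therefore contains two empty fibers.  The other six points of
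$N^*$ fall into three pairs, each forming a plane with these two.  If all
six fibers were nonempty, \eqref{eq:j} would give $n\ge30$.

So three fibers are empty.  The fourth fiber over their plane has at least 8
points.  Any two points of the complementary plane $\Pi$ form a plane with
two of the three empty positions, so \eqref{eq:j} applies to any two fibers
over~$\Pi$.  If one fiber over $\Pi$ is empty, the other three have at least
8 points each.  If none is, any two have at least 10 points together, so the
four have at least $4+6+6+6$.  In either case $n\ge8+22=30$, a
contradiction.
\end{proof}

Thus $30\le\rho_9\le32$.

\section{Polynomials in more variables}
\label{sec:more}

From ten variables on, a sphere-covering argument suffices, provided that we
count only the sets with $S\equiv_2\emptyset$.  The orthogonality used to
count them is the same one that drives the lower bounds in~\cite{DMT}.

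\begin{theorem}
We have $\rho_m\ge2m+10$ for all $m\ge8$.
\end{theorem}

\begin{proof}
By Theorems \ref{thm:low8} and~\ref{thm:low9}, we may assume $m\ge10$.
There are $2^{\binom m3}$ forms~$t$.  Call $t$ \emph{special} if $t_a=0$ for
some $a\ne0$, or if $t$ vanishes on a hyperplane of~$A$.  The number of
special forms is at most
\[
2^m\Bigl(2^{\binom{m-1}3}+2^{\binom{m-1}2}\Bigr)<\tfrac12\cdot2^{\binom m3}.
\]

Let $S$ have $n$ points and represent a form $t$ that is not special.  No
nonzero linear function $a$ is constant on~$S$, since that would give
$t_a=0$.  No nonzero translation $v$ fixes~$S$, since $t$ would then vanish
on the hyperplane $\{a:a(v)=0\}$.  So $S$ has $2^m$ distinct translates, and
all represent $t$ by \eqref{eq:trans}.  Listing the points of a translate as
columns, in any order, gives $2^mn!$ different $m\times n$ matrices.  In each
of them, the rows and the all-ones vector are linearly independent and
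pairwise orthogonal.  There are at most $2^{n-i}$ choices for row $i$ of such
a matrix, given the earlier rows.  So the number of nonspecial forms with
$\wt(t)=n$ is at most
\[
B(n)=2^{mn-m(m+3)/2}/n!\,.
\]
For $n\le2m+8$ we have $B(n-2)/B(n)=n(n-1)/4^m<1/2$.  Hence the number of
nonspecial forms with $\wt(t)\le2m+8$ is less than
\[
2B(2m+8)=2^{1+m(3m+13)/2}/(2m+8)!\,.
\]
For $m=10$ this is $2^{216}/28!<2^{119}=\frac12\cdot2^{\binom{10}3}$.  When
$m$ is replaced by $m+1$, the exponent in the numerator grows by $3m+8$,
while $\binom m3$ grows by $\binom m2\ge3m+8$.  So the count is less than
$\frac12\cdot2^{\binom m3}$ for all $m\ge10$, and some form has
$\wt(t)\ge2m+10$.
\end{proof}

\section{Conclusion and open questions}

The bounds on $\rho_m$ in~\cite{DMT} have now been proved without
computation, and the lower bound on $\rho_9$ has been raised by~2.  The
computations of~\cite{DMT} still give information that our arguments do not,
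namely the minimum weight of each class in eight variables and explicit
examples for $m\ge10$.

Is $\rho_9$ equal to 30 or to 32?  The conjecture in~\cite{DMT} is~32.  One
form to test is the sum of $\Delta$ and $\nu$ from Theorem~\ref{thm:low8},
taken on all of~$\F_8^3$.

Can the bound $\rho_{10}\le32$ of~\cite{KGP} be proved by hand?  Our
construction already allows 32 points in nine variables, so it would have to
be made more economical.

\end{document}
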